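\documentclass[12pt,draftcls,onecolumn]{IEEEtran}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\per}{\mathop{\mathrm{Per}}}
\newcommand{\sign}{\mathop{\mathrm{sign}}}
\newcommand{\TS}{\mathrm{TS}}
\newcommand{\tv}{\mathrm{TV}}
\newcommand{\bR}{{\mathbb{R}}}
\newcommand{\cF}{{\mathcal{F}}}
\newcommand{\cP}{{\mathcal{P}}}
\newcommand{\algobox}[1]{\par\medskip\noindent
  \fbox{\begin{minipage}{0.97\linewidth}#1\end{minipage}}\par\medskip}

\title{Robust Consensus in Arbitrary Networks:\\ Exact Error Margins and Optimal Algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The agents of a network wish to agree on the average of their data, while some of them send arbitrary messages. Ben-Ameur, Bianchi and Jakubowicz bounded the error of total variation regularization when the faulty agents share one constant value and are adjacent to all the others. We first remove these restrictions and find the exact worst case of their subgradient algorithm. We then determine the best guarantee that any algorithm can offer. Suppose that each regular agent has at most $b$ faulty neighbors and that the regular agents induce a graph of algebraic connectivity $\mu$. We prove that a memoryless trimmed gossip has asymptotic squared error at most $b/(\mu-b)$ times the variance of the data when $\mu>b$, and reaches agreement geometrically fast when $\mu>2b$. This holds in every dimension. The constant and both thresholds are optimal among all algorithms, and the result answers a question of Gaucher, Dieuleveut and Hendrikx. Finally, we compute the optimal constant for every graph and every family of possible fault sets.
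\end{abstract}

\section{Introduction}

Linear gossip computes an average by letting every agent move repeatedly toward its neighbors. It has no defense against faults: a single agent that never moves attracts the whole network. Ben-Ameur, Bianchi and Jakubowicz~\cite{bbj} proposed to replace the consensus constraint by a total variation penalty of weight $\lambda$, which caps the pull that one agent can exert on another. Their robustness theorem \cite[Theorem~4]{bbj} concerns a set $S$ of stubborn agents that all hold the same constant value and are each adjacent to every regular agent. If $\lambda$ is at least a dual norm of the centered data, the regular agents then agree within $\lambda|S|$ of their average. Other graphs and other behaviors are left open, and the margin is not compared with what other algorithms could achieve.

The penalty was later studied under Byzantine faults, that is, for agents sending arbitrary values \cite{xu,rsa,peng,hu}. In particular, Peng, Li and Ling~\cite{peng} treat general graphs. They bound the sum of the squared errors by a multiple of $\lambda^2\sum_v\beta(v)^2$, where $\beta(v)$ is the number of faulty neighbors of agent $v$. This estimate neither identifies the worst case nor shows that the agents agree.

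A second approach discards extreme messages \cite{dlpsw,zhang,leblanc}. It yields agreement on some convex combination of the regular data. The known lower bounds on the weights of this combination are exponentially small on general graphs~\cite{suvaidya}, so they say little about the distance to the average; see also~\cite{sundaram}. Bounds on that distance were obtained for clipping and related rules in \cite{he,wu,gaucher}. The strongest we know of are due to Gaucher, Dieuleveut and Hendrikx~\cite{gaucher}. Let $b$ bound the weight of the faulty neighbors of each regular agent. Let $\mu$ and $\mu_{\max}$ be the second smallest and the largest Laplacian eigenvalues of the graph of regular agents, and let $\bar x_0$ and $\sigma^2$ be the average and the variance of their data. The implementable rule of~\cite{gaucher} is shown to reach a consensus $x_\infty$ when $\mu>4b$, with
\begin{equation}
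\label{eq:old}
|x_\infty-\bar x_0|^2\le\frac{16\,b\,\mu_{\max}}{(\mu-4b)^2}\,\sigma^2 .
\end{equation}
The same paper proves that no algorithm can guarantee a reduction of the mean squared error when $\mu\le2b$. It covers the range $\mu>2b$ only with an oracle that names the faulty agents, and asks whether a practical rule can do as well. When a central server collects $n$ values of which $b$ are faulty, no rule has a squared error below $\frac{b}{n-2b}\sigma^2$ in the worst case~\cite{allouah}. Upper bounds with larger constants are given in \cite{allouah,bareilles}.

{\bf Contribution.} First, we extend the robustness theorem of~\cite{bbj} to all graphs, all attacks and general convex costs. We find the exact interval to which the subgradient algorithm of~\cite{bbj} is confined. For averaging, the hypothesis of~\cite{bbj} on $\lambda$ is by itself enough to keep every agent within $\lambda b$ of the average, and we give a necessary and sufficient condition for agreement.

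Second, and this is our main result, we show that a gossip based on the trimming rule of \cite{zhang,leblanc} satisfies, for every regular agent $v$,
\begin{equation}
\label{eq:new}
\limsup_n|x_n(v)-\bar x_0|^2\le\frac{b}{\mu-b}\,\sigma^2
\end{equation}
whenever $\mu>b$, with agreement whenever $\mu>2b$. Nothing is assumed about the data, and no parameter has to be fitted to them. Compared with~(\ref{eq:old}), the range is larger and $\mu_{\max}$ has disappeared. The rule is classical. The new ingredient is a sharp bound on the variance of the weights it gives to the data (Lemma~\ref{lem:key}).

Third, we carry~(\ref{eq:new}) over to the minimization of a strongly convex sum of smooth costs.

Last, we compute the best possible constant for any given graph and family of fault sets. It follows that the constant in~(\ref{eq:new}) and the two thresholds are optimal among all algorithms. They remain achievable, at a much higher communication cost, when $\mu$ is replaced by the sparsest cut.

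Section~\ref{sec:pb} sets up the model and Section~\ref{sec:cuts} gathers some facts on cuts. Section~\ref{sec:tv} deals with total variation, Section~\ref{sec:algo} with trimmed gossip, and Section~\ref{sec:limits} with the limits of all algorithms. The longer proofs are in the appendices.

\section{Distributed Optimization with Irregular Agents}
\label{sec:pb}

\subsection{The Problem}

Let $G=(V,E)$ be a finite undirected graph. Each edge has a weight $a(v,w)=a(w,v)>0$, and $a(v,w)=0$ for all other pairs. The graphs of~\cite{bbj} have unit weights. The agents are split into a set $R$ of {\sl regular} agents and a set $S=V\setminus R$ of {\sl irregular} ones. We always suppose that $N=|R|\ge2$ and that the induced graph $G(R)$ is connected. The regular agents wish to solve
\begin{equation}
\label{eq:pb}
\min_{x}\ \sum_{v\in R}f_v(x),
\end{equation}
where $f_v$ is known only to $v$.

\begin{example}
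In the {\sl Average Consensus (AC)} case, $f_v(x)=\frac12(x-x_0(v))^2$. The solution is the average $\bar x_0$ of the data $x_0\in\bR^R$.
\end{example}

\begin{example}
\label{ex:quant}
For $0<\tau<1$ and $f_v(x)=(x-x_0(v))_+-\tau x$, the solutions are the $\tau$-quantiles of the data. The median corresponds to $\tau=1/2$.
\end{example}

\subsection{Network Model}

Time is discrete and synchronous. At time $n$, a regular agent $v$ holds an estimate $x_n(v)$ and sends a message to each neighbor. An {\sl algorithm} prescribes the estimate and the messages as deterministic functions of the datum of $v$ and of the messages it has received so far. These functions may depend on $G$, $v$ and $n$, but not on $R$.

An {\sl attack} is any choice of the messages sent by the irregular agents. It may depend on all the data, vary in time and differ between recipients. An irregular agent is {\sl stubborn} if it always sends the same number. In Algorithms~1 and~2 below, the messages are the estimates themselves. We then write $x_n^v(w)$ for the number that $v$ receives from $w$, so that $x_n^v(w)=x_n(w)$ if $w\in R$. The exposure of $v\in R$ to the attack is
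\[
\beta(v)=\sum_{s\in S}a(v,s).
\]

\subsection{Robustness Level}

For $x\in\bR^R$, put $\bar x=\frac1N\sum_vx(v)$ and $\sigma(x)^2=\frac1N\sum_v|x(v)-\bar x|^2$. A fault model is a family $\cF$ of candidates for the set $R$.

\begin{definition}
An algorithm for the (AC) problem has {\sl level} $\kappa$ on $(G,\cF)$ if
\[
\limsup_n|x_n(v)-\bar x_0|^2\le\kappa\,\sigma(x_0)^2
\]
for all $R\in\cF$, all data, all attacks and all $v\in R$. It {\sl reaches agreement} if $\sigma(x_n)\to0$ in all these executions.
\end{definition}

This is the analogue for networks of the criterion of~\cite{allouah}. Squared errors and variances add up over coordinates. Hence a scalar algorithm, applied to each coordinate of data in $\bR^m$, keeps its level. Conversely, lower bounds pass to $\bR^m$ by placing the data on a line. We may therefore work with real data.

\section{Cuts and Connectivity}
\label{sec:cuts}

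\subsection{Notations}

All the quantities below refer to $G(R)$. We use the standard scalar product and norm on $\bR^R$, and write $u(A)=\sum_{v\in A}u(v)$. The total variation and the perimeter are
\[
\|x\|_\tv=\sum_{\{v,w\}\subset R}a(v,w)|x(v)-x(w)|,\qquad \per(A)=\|1_A\|_\tv .
\]
For $u$ of mean zero, set $\|u\|_*=\max_{\emptyset\ne A\subsetneq R}|u(A)|/\per(A)$. This is the dual norm of~\cite[Proposition~3]{bbj}. The Laplacian is given by $(Lx)(v)=\sum_{w\in R}a(v,w)(x(v)-x(w))$. Its second smallest eigenvalue is $\mu$ and its largest is $\mu_{\max}$. The sparsest cut is
\[
\phi=\min_{\emptyset\ne A\subsetneq R}\frac{N\per(A)}{|A|\,(N-|A|)} .
\]
Testing $L$ on centered indicators gives $\mu\le\phi$. The gap can be large: on a cycle with unit weights, $\mu$ is of order $N^{-2}$ and $\phi$ of order $N^{-1}$. On a complete graph with unit weights, both equal $N$.

For $b,k>0$, let $\cF_\mu(b,k)$ be the family of all sets $R$ for which $\max_v\beta(v)\le b$ and $\mu\ge k$. Define $\cF_\phi(b,k)$ in the same way with $\phi\ge k$. Thus $\cF_\mu(b,k)\subset\cF_\phi(b,k)$.

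\subsection{Two Inequalities}

\begin{lemma}
\label{lem:coarea}
Let $u\in\bR^R$ and $\delta\ge0$ satisfy $u(A)+\delta\le\lambda\per(A)$ for all nonempty $A\subset R$. Then $\langle u,y\rangle+\delta\max y\le\lambda\|y\|_\tv$ for every $y\ge0$. If $\bar u=0$, then $\langle u,y\rangle\le\lambda\|y\|_\tv$ for every $y\in\bR^R$.
\end{lemma}
\begin{IEEEproof}
Apply the hypothesis to $A=\{y>t\}$ and integrate over $0\le t<\max y$. An edge $\{v,w\}$ is cut for a set of $t$ of length $|y(v)-y(w)|$, which gives the first claim. For the second, add a constant to $y$.
\end{IEEEproof}

\begin{lemma}
\label{lem:cond}
For a square integrable random variable $X$ and an event $T$ of probability $\theta>0$,
\[
|\mathbb E(X\mid T)-\mathbb EX|^2\le\frac{1-\theta}{\theta}\,\mathrm{Var}\,X .
\]
\end{lemma}
\begin{IEEEproof}
The difference equals $\mathrm{Cov}(X,1_T)/\theta$. Apply the Cauchy--Schwarz inequality.
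\end{IEEEproof}

\section{Total Variation under Arbitrary Attacks}
\label{sec:tv}

We begin with the subgradient algorithm of~\cite{bbj}, where $\lambda>0$ and $\sign(0)=0$. The proofs for this section are in Appendix~\ref{app:tv}.

\algobox{{\bf Algorithm~1}: Each $v\in R$ picks $g_n(v)\in\partial f_v(x_n(v))$ and sets
\[
x_{n+1}(v)=x_n(v)+\gamma_n\Big[-g_n(v)+\lambda\sum_{w\sim v}a(v,w)\sign\big(x_n^v(w)-x_n(v)\big)\Big].
\]}

\begin{assumption}
\label{as:tv}
(a) Each $f_v:\bR\to\bR$ is convex, and there is $C$ such that $|g|\le C(1+|x|)$ whenever $g\in\partial f_v(x)$.
(b) $\gamma_n>0$, $\sum_n\gamma_n=\infty$ and $\sum_n\gamma_n^2<\infty$.
\end{assumption}

Write $f_v'$ for the right derivative of $f_v$ and $F_A'=\sum_{v\in A}f_v'$. Define
\begin{align*}
c_+&=\inf\{c:\ F_A'(c)>\lambda(\beta(A)-\per(A))\ \text{ for all }\emptyset\ne A\subset R\},\\
c_-&=\sup\{c:\ -F_A'(c)>\lambda(\beta(A)-\per(A))\ \text{ for all }\emptyset\ne A\subset R\}.
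\end{align*}
The choice $A=R$ shows that $c_-\le c_+$. Expressions of this type are familiar from the description of total variation minimizers by minimum cuts~\cite{chambolle}. Here the attack varies in time, so there is no fixed energy to minimize.

\begin{theorem}
\label{the:tv}
Let Assumption~\ref{as:tv} hold and let $c_-$ and $c_+$ be finite.
\begin{enumerate}
\item For every attack and every $v\in R$, the distance from $x_n(v)$ to $[c_-,c_+]$ tends to zero.
\item Suppose that the $f_v$ are strictly convex. If all irregular agents are stubborn with values above $c_+$, then $\limsup_n\max_vx_n(v)=c_+$. The symmetric statement holds for $c_-$.
\end{enumerate}
\end{theorem}

For strictly convex costs, the interval is therefore exact, and no attack pushes the agents further than the best stubborn one. If in addition the costs are differentiable and $S=\emptyset$, the interval reduces to the solution $x^\star$ of~(\ref{eq:pb}) exactly when $|F_A'(x^\star)|\le\lambda\per(A)$ for all $A$. This is the condition of~\cite[Theorem~1]{bbj}.

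\subsection{Average Consensus Problem}

In the (AC) case, $F_A'(c)=|A|c-x_0(A)$, and Theorem~\ref{the:tv} takes the following form.

\begin{corollary}
\label{cor:ac}
In the (AC) case,
\[
c_+=\max_{A\ne\emptyset}\frac{x_0(A)+\lambda(\beta(A)-\per(A))}{|A|},\qquad
c_-=\min_{A\ne\emptyset}\frac{x_0(A)-\lambda(\beta(A)-\per(A))}{|A|}.
\]
In particular, if $\lambda\ge\|x_0-\bar x_01_R\|_*$ and $\max_v\beta(v)\le b$, then for every attack and every $v\in R$,
\[
\limsup_n|x_n(v)-\bar x_0|\le\lambda b .
\]
\end{corollary}

The margin of~\cite[Theorem~4]{bbj} thus holds on every graph, and the total number $|S|$ can be replaced by the local bound $b$. Agreement needs more. Call an irregular agent $s$ {\sl public} if $a(v,s)$ is the same for all $v\in R$ and if $s$ is constrained to send the same number to all of them at each time. Let $\beta'(v)$ be the total weight of the irregular neighbors of $v$ that are not public.

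\begin{proposition}
\label{prop:agree}
In the (AC) case and under Assumption~\ref{as:tv}, Algorithm~1 satisfies $\sigma(x_n)\to0$ for every attack if and only if, for all $A\subset R$,
\begin{equation}
\label{eq:agree}
x_0(A)-|A|\bar x_0+\lambda\Big[\Big(1-\frac{|A|}N\Big)\beta'(A)+\frac{|A|}N\,\beta'(R\setminus A)\Big]\le\lambda\per(A).
\end{equation}
\end{proposition}

In the scenario of~\cite{bbj} all irregular agents are public, and~(\ref{eq:agree}) reads $\lambda\ge\|x_0-\bar x_01_R\|_*$. The hypothesis made there is thus necessary for agreement as well as sufficient.

\subsection{Quantile Consensus Problem}

Corollary~\ref{cor:ac} requires $\lambda$ to be matched to the data. Quantile costs have bounded derivatives, so a single value of $\lambda$ serves for all data. Averaging several quantiles then gives a finite level.

\begin{corollary}
\label{cor:quant}
Let $k>2b$, let $\varepsilon=b/k$ and let $K\ge1$ be an integer. Run in parallel $K$ copies of Algorithm~1, with $\lambda=1/k$, steps as in Assumption~\ref{as:tv}, and the costs of Example~\ref{ex:quant} for
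\[
\tau_j=\varepsilon+\frac{j(1-2\varepsilon)}{K+1},\qquad 1\le j\le K.
\]
The average of the $K$ estimates has level $(2b+k/K)/(k-2b)$ on $\cF_\phi(b,k)$.
\end{corollary}

\section{Trimmed Gossip Algorithms}
\label{sec:algo}

In this section the agents know a number $b>0$ such that $\max_v\beta(v)\le b$. The proofs not given here are in Appendix~\ref{app:algo}.

\subsection{The Trimmed Sum}

For a finite family of reals $z_i$ with weights $a_i>0$, put
\[
M(z)=\max\Big\{\sum_id_iz_i:\ 0\le d_i\le a_i,\ \sum_id_i\le b\Big\},\qquad
\TS(z)=\sum_ia_iz_i-M(z)+M(-z).
\]
With unit weights and an integer $b$, one drops the $b$ largest positive terms and the $b$ most negative terms, or all terms of a given sign if there are fewer, and adds the rest. This is the filter of \cite{zhang,leblanc}. In general, it is computed by one sort.

The next lemma says that the faulty terms can do nothing worse than delete a weight $b$ of correct ones. Representations of trimmed updates by correct values alone go back to Vaidya~\cite{vaidya}. We need a version in which the remaining weights are left untouched.

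\begin{lemma}
\label{lem:trim}
Let $I$ be a set of indices with $\sum_{i\notin I}a_i\le b$. There are numbers $0\le d_i\le a_i$, $i\in I$, with $\sum_{i\in I}d_i\le b$ and
\[
\TS(z)=\sum_{i\in I}(a_i-d_i)z_i .
\]
\end{lemma}

By the Cauchy--Schwarz inequality,
\begin{equation}
\label{eq:rho}
\Big|\TS(z)-\sum_{i\in I}a_iz_i\Big|^2\le b\sum_{i\in I}a_i|z_i|^2 .
\end{equation}
Summing over coordinates, (\ref{eq:rho}) also holds for vectors when $\TS$ is applied to each coordinate. In~\cite{gaucher}, a rule is called a $(b,\rho)$-robust summation if it satisfies~(\ref{eq:rho}) with $\rho b$ on the right. It is shown there that $\rho<1$ is impossible and that a practical rule achieves $\rho=2$, and it is asked whether a practical rule can achieve $\rho=1$. The answer is therefore yes. Combined with the analysis of~\cite{gaucher}, this would still give an error growing with $\mu_{\max}$ and diverging as $\mu\downarrow2b$. We use the full strength of Lemma~\ref{lem:trim} instead.

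\subsection{Average Consensus Problem}

\algobox{{\bf Algorithm~2}: Each $v\in R$ starts from its datum $x_0(v)$ and sets
\[
x_{n+1}(v)=x_n(v)+\eta\,\TS\Big(\big(x_n^v(w)-x_n(v)\big)_{w\sim v}\Big),
\]
where the term of index $w$ has weight $a(v,w)$.}

\begin{assumption}
\label{as:eta}
$\max_v\beta(v)\le b$ and $0<\eta\le1/\mu_{\max}$.
\end{assumption}

The condition on $\eta$ is that of~\cite{gaucher}. It holds for every $R$ as soon as $1/\eta$ is at least twice the largest weighted degree of $G$.

\begin{theorem}
\label{the:main}
Let Assumption~\ref{as:eta} hold, let $\mu>b$ and put $\kappa=b/(\mu-b)$. For all data and all attacks, Algorithm~2 has the following properties.
\begin{enumerate}
\item For all $n$ and all $v\in R$, with $q=1-\eta(\mu-b)$,
\[
|\bar x_n-\bar x_0|\le\sqrt\kappa\,\sigma(x_0),\qquad
|x_n(v)-\bar x_0|\le\big(\sqrt\kappa+q^n\sqrt N\big)\,\sigma(x_0).
\]
\item If $\mu>2b$, then $\sigma(x_n)^2\le(1-\eta(\mu-2b))^n\sigma(x_0)^2$. All regular agents converge to a common value $x_\infty$, and
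\[
|x_\infty-\bar x_0|^2\le\frac{b}{\mu-b}\,\sigma(x_0)^2 .
\]
\end{enumerate}
The same holds for data in $\bR^m$ when the algorithm is applied to each coordinate.
\end{theorem}

We explain the central step. Let $\cP$ be the set of matrices $P$ of the form
\[
(Px)(v)=x(v)+\eta\sum_{w\in R\setminus\{v\}}\big(a(v,w)-d(v,w)\big)\big(x(w)-x(v)\big),
\]
where $0\le d(v,w)\le a(v,w)$ and $\sum_{w\ne v}d(v,w)\le b$. No symmetry of $d$ is assumed. Since $\eta L(v,v)\le\eta\mu_{\max}\le1$, these matrices are stochastic. By Lemma~\ref{lem:trim}, every execution satisfies $x_{n+1}=P_nx_n$ for some $P_n\in\cP$.

Call $h\in\bR^R$ a {\sl density} if $h\ge0$ and $\bar h=1$. Each estimate is of the form $\frac1N\langle h,x_0\rangle$ for a density $h$, and
\begin{equation}
\label{eq:cs}
\Big|\frac1N\langle h,x\rangle-\bar x\Big|=\frac1N\big|\langle h-1_R,\,x-\bar x1_R\rangle\big|\le\sigma(h)\,\sigma(x)
\end{equation}
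for every $x$. It is therefore enough to follow $\sigma(h)$ under the transposed matrices. This avoids adding up the errors of the successive steps.

\begin{lemma}
\label{lem:key}
Let $\mu>b$, let $P\in\cP$ and let $h$ be a density. Then $h'=P^Th$ is a density and
\[
\big(\sigma(h')-\sqrt\kappa\big)_+\le q\,\big(\sigma(h)-\sqrt\kappa\big)_+ .
\]
\end{lemma}
\begin{IEEEproof}
The vector $h'$ is a density because $P$ is stochastic. Let $D$ be the matrix with off-diagonal entries $d(v,w)$ and diagonal entries $b-\sum_{w\ne v}d(v,w)$. Its entries are nonnegative and $D1_R=b1_R$. We have
\[
P=B-\eta D,\qquad B=(1+\eta b)\,\mathrm{Id}-\eta L .
\]
The matrix $B$ is symmetric and has $1_R$ as an eigenvector. On the vectors of mean zero, its eigenvalues lie in $[0,q]$. Since $h'-1_R$ has mean zero,
\begin{align*}
N\sigma(h')^2=\langle h'-1_R,\,h'\rangle
&=\langle h'-1_R,\,B(h-1_R)\rangle-\eta\langle h',D^Th\rangle+\eta\langle D1_R,h\rangle\\
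&\le qN\sigma(h')\sigma(h)+\eta bN ,
\end{align*}
where the middle term was dropped because $h$, $h'$ and $D$ are nonnegative. Now $\eta b=(1-q)\kappa$. If $\sigma(h')\le\sqrt\kappa$ there is nothing to prove. Otherwise, dividing by $N\sigma(h')$ gives $\sigma(h')\le q\sigma(h)+(1-q)\sqrt\kappa$.
\end{IEEEproof}

\subsection{General Costs}

We now let $f_v:\bR^m\to\bR$ and write $\bar f=\frac1N\sum_{v\in R}f_v$. We apply Algorithm~2 to each coordinate, from any starting point, and add the term $-\gamma_n\nabla f_v(x_n(v))$ to the update.

\begin{assumption}
\label{as:smooth}
(a) Each $\nabla f_v$ is $\ell$-Lipschitz, and $\bar f$ is $\alpha$-strongly convex with minimizer $x^\star$.
(b) $\frac1N\sum_{v\in R}|\nabla f_v(x)-\nabla\bar f(x)|^2\le\zeta^2$ for all $x$.
(c) $\gamma_n>0$, $\gamma_n\to0$ and $\sum_n\gamma_n=\infty$.
\end{assumption}

\begin{theorem}
\label{the:opt}
Let Assumptions~\ref{as:eta} and~\ref{as:smooth} hold and let $\mu>2b$. For every attack, $\sigma(x_n)\to0$ and, for all $v\in R$,
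\[
\limsup_n|x_n(v)-x^\star|^2\le\frac b{\mu-b}\cdot\frac{\zeta^2}{\alpha^2}.
\]
\end{theorem}

\section{Limits of Robustness}
\label{sec:limits}

We now allow every algorithm, with full knowledge of $G$ and $\cF$, unbounded memory and messages of any length. The proofs not given here are in Appendix~\ref{app:limits}.

\subsection{The Optimal Level of a Network}

\begin{definition}
A {\sl core} of $R\in\cF$ is the vertex set of a connected component of $G(R\cap R')$, for some $R'\in\cF$ that meets $R$. We put
\[
\kappa^\star(G,\cF)=\max\Big\{\frac{|R\setminus T|}{|T|}:\ R\in\cF,\ T\text{ a core of }R\Big\},
\]
with $\kappa^\star=0$ if $\cF$ is empty.
\end{definition}

The agents of a core can be kept from learning which of two candidates is the true set of regular agents. The proof is a scenario argument in the manner of Fischer, Lynch and Merritt~\cite{flm}.

\begin{lemma}
\label{lem:glue}
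Fix an algorithm. Let $T_1,\dots,T_j$ be disjoint cores of $R$, where $T_i$ is a component of $G(R\cap R_i)$. Let $y\in\bR^R$ and $y_i\in\bR^{R_i}$ coincide on $T_i$. There is an execution with regular set $R$ and data $y$, and for each $i$ an execution with regular set $R_i$ and data $y_i$, such that the agents of $T_i$ have the same estimates in these two executions.
\end{lemma}

For the matching upper bound we use flooding along all paths, as in~\cite{dolev}. During $|V|$ rounds, each value is relayed along every simple path that starts at its holder. Agent $v$ thus records one number for each simple path ending at $v$, the trivial path included. A missing message is read as $0$. A set $R'\in\cF$ is {\sl plausible} for $v$ if $v\in R'$ and if, for each $u\in R'$, all paths from $u$ to $v$ inside $G(R')$ have delivered the same number. We denote this number by $y_{R'}(u)$.

\algobox{{\bf Algorithm~3}: The agents flood their data. For each plausible $R'$, agent $v$ forms the smallest interval $J(R')$ that contains the averages of $y_{R'}$ over all cores of $R'$. Its estimate is the smallest point of $\bigcap_{R'}J(R')$.}

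\begin{theorem}
\label{the:limits}
Let $G$ be any graph and $\cF$ any fault model.
\begin{enumerate}
\item No algorithm has a level smaller than $\kappa^\star(G,\cF)$.
\item Algorithm~3 is well defined and has level $\kappa^\star(G,\cF)$. More precisely, the estimates lie in the convex hull of the averages of $x_0$ over the cores of $R$.
\item An algorithm of finite level can reach agreement if and only if, for each $R\in\cF$, any two cores of $R$ intersect. In that case, agreement can be reached with level $\kappa^\star(G,\cF)$.
\end{enumerate}
\end{theorem}

The criterion in 3) is a form of the classical conditions for Byzantine agreement \cite{dolev,flm,kumar}. What the theorem adds is the exact level, and the fact that agreement does not raise it.

\subsection{Locally Bounded Faults}

Suppose that all members of $\cF$ have exposure at most $b$, and let $T$ be a component of $G(R\cap R')$. An edge from $T$ to $R\setminus T$ must end outside $R'$. Applying the exposure bound of $R'$ to the agents of $T$, we get
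\begin{equation}
\label{eq:core}
\per(T)\le b\,|T|,\qquad\text{hence}\qquad\frac{|R\setminus T|}{N}\le\frac b\phi .
\end{equation}
By the first inequality, the error of Algorithm~3 is at most $b\,\|x_0-\bar x_01_R\|_*$. This is the margin of Corollary~\ref{cor:ac} for the smallest admissible $\lambda$, obtained without knowing that value. The second inequality leads to the optimality of Theorem~\ref{the:main}.

\begin{corollary}
\label{cor:minimax}
Let $b,k>0$, and let $\cF$ stand for either $\cF_\mu(b,k)$ or $\cF_\phi(b,k)$.
\begin{enumerate}
\item The smallest level that can be achieved on every graph is
\[
\sup_G\kappa^\star(G,\cF)=\begin{cases}b/(k-b)&\text{if }k>b,\\ +\infty&\text{if }k\le b.\end{cases}
\]
\item Agreement with a finite level is possible on every graph if and only if $k>2b$. It is then possible with level $b/(k-b)$.
\end{enumerate}
On $\cF_\mu(b,k)$, Algorithm~2 attains this level for all $k>b$ and reaches agreement for all $k>2b$.
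\end{corollary}
\begin{IEEEproof}
The upper bound in 1) follows from~(\ref{eq:core}). For the lower bound, let $j=\min(\lfloor Nb/k\rfloor,N-1)$ and take the complete graph on $N+j$ vertices with all weights equal to $k/N$. Every set of $N$ vertices has $\mu=\phi=k$ and exposure at most $b$. Two such sets can meet in exactly $N-j$ vertices, so $\kappa^\star\ge j/(N-j)$. Let $N\to\infty$.

If $k>2b$, then by~(\ref{eq:core}) each core of $R$ has more than $N/2$ elements, so any two intersect. If $k\le2b$, take a triangle with weights $b$. Each pair of vertices belongs to $\cF$, and its two singletons are disjoint cores. Theorem~\ref{the:limits} gives 2), and Theorem~\ref{the:main} gives the last statement.
\end{IEEEproof}

\begin{example}
Take the complete graph with unit weights and at most $b$ irregular agents, where $b$ is an integer and $|V|>2b$. Algorithm~2 has level $b/(|V|-2b)$, which is exactly the lower bound of~\cite{allouah} for a central server. It reaches agreement if $|V|>3b$.

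Knowing the scale of the data does not help. Let $R$ and $R'$ have $N=|V|-b$ elements each and meet in a set $T$ of $N-b$ elements. Give the value $0$ to $T$, the value $1$ to $R\setminus T$ and the value $-1$ to $R'\setminus T$. The two data sets have averages $\pm b/N$. They have the same variance $b(N-b)/N^2$ and, once centered, the same dual norm $1/N$. By Lemma~\ref{lem:glue}, every algorithm has an asymptotic error of at least $b/N$ for one of them. This equals the margin of Corollary~\ref{cor:ac} for $\lambda=1/N$. It also matches Theorem~\ref{the:opt} for the costs $\frac\alpha2(x-x_0(v))^2$, for which $\zeta=\alpha\sigma(x_0)$. Neither bound can be improved in general.
\end{example}

One question remains. Algorithm~3 sends exponentially many messages. On the larger family $\cF_\phi(b,k)$, the best level that we obtain with short messages is that of Corollary~\ref{cor:quant}, which tends to $2b/(k-2b)$ as $K$ grows. We do not know whether the optimal level $b/(k-b)$ can be reached on this family at polynomial cost.

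\appendices

\section{Proofs of Section~\ref{sec:tv}}
\label{app:tv}

We use the following elementary fact several times.

\begin{lemma}
\label{lem:rec}
Suppose that $u_{n+1}\le(1-t_n)u_n+t_n\varepsilon_n$ and $0\le t_n\le1$ for all large $n$, and that $\sum_nt_n=\infty$. Then $\limsup u_n\le\limsup\varepsilon_n$.
\end{lemma}
\begin{IEEEproof}
If $\varepsilon>\limsup\varepsilon_n$, then $(u_{n+1}-\varepsilon)_+\le(1-t_n)(u_n-\varepsilon)_+$ for large $n$. Hence $(u_n-\varepsilon)_+\to0$.
\end{IEEEproof}

We write Algorithm~1 as $x_{n+1}=x_n+\gamma_n\xi_n$. The irregular neighbors of $v$ contribute at most $\lambda\beta(v)$ in absolute value to $\xi_n(v)$.

\subsection{Proof of Theorem~\ref{the:tv}}

1) Fix $c<c_-$ and $c'>c_+$. The $F_A'$ are nondecreasing and finite in number, so there is $\delta>0$ such that, for all nonempty $A\subset R$,
\[
\lambda\beta(A)-F_A'(c')+\delta\le\lambda\per(A),\qquad
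\lambda\beta(A)+F_A'(c)+\delta\le\lambda\per(A).
\]
Put $y_n^+=(x_n-c')_+$, $y_n^-=(c-x_n)_+$ and $W_n=\|y_n^+\|^2+\|y_n^-\|^2$. The squared distance to $[c,c']$ has a $2$-Lipschitz derivative, so
\[
W_{n+1}\le W_n+2\gamma_n\langle y_n^+-y_n^-,\xi_n\rangle+\gamma_n^2\|\xi_n\|^2 .
\]
Since $y_n^+(v)$ is a nondecreasing function of $x_n(v)$, an edge $\{v,w\}\subset R$ contributes to $\langle y_n^+,\xi_n\rangle$ the amount
\[
\lambda a(v,w)\big(y_n^+(v)-y_n^+(w)\big)\sign\big(x_n(w)-x_n(v)\big)=-\lambda a(v,w)\,|y_n^+(v)-y_n^+(w)| .
\]
Moreover, $g_n(v)\ge f_v'(c')$ wherever $y_n^+(v)>0$. By Lemma~\ref{lem:coarea},
\[
\langle y_n^+,\xi_n\rangle\le\sum_v\big(\lambda\beta(v)-f_v'(c')\big)y_n^+(v)-\lambda\|y_n^+\|_\tv\le-\delta\max y_n^+ .
\]
Likewise $g_n(v)\le f_v'(c)$ wherever $y_n^-(v)>0$, which gives $-\langle y_n^-,\xi_n\rangle\le-\delta\max y_n^-$. We have $\max y_n^++\max y_n^-\ge\sqrt{W_n/N}$, and Assumption~\ref{as:tv}(a) gives $\|\xi_n\|^2\le C_1(1+W_n)$ for some constant $C_1$. Therefore
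\[
W_{n+1}\le W_n-2\delta\gamma_n\sqrt{W_n/N}+C_1\gamma_n^2(1+W_n).
\]
In particular $1+W_{n+1}\le(1+C_1\gamma_n^2)(1+W_n)$, so $W_n$ is bounded and the last term is at most $C_2\gamma_n^2$. The nonnegative sequence $W_n+C_2\sum_{i\ge n}\gamma_i^2$ then decreases by at least $2\delta\gamma_n\sqrt{W_n/N}$ at step $n$. Hence $W_n$ converges and $\sum_n\gamma_n\sqrt{W_n}<\infty$. As $\sum_n\gamma_n=\infty$, the limit is $0$. It remains to let $c\uparrow c_-$ and $c'\downarrow c_+$.

2) By 1), the upper limit is at most $c_+$. Suppose that $\max_vx_n(v)\le c<c_+$ for all large $n$, and pick $c'\in(c,c_+)$. By the definition of $c_+$, some nonempty $A$ satisfies $F_A'(c')\le\lambda(\beta(A)-\per(A))$. For large $n$, all stubborn agents pull upward and $g_n(v)\le f_v'(c)$. The edges inside $A$ cancel in $\xi_n(A)$, so
\[
\xi_n(A)\ge-F_A'(c)+\lambda\beta(A)-\lambda\per(A)\ge F_A'(c')-F_A'(c)>0
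\]
by strict convexity. Then $x_n(A)\to+\infty$, a contradiction. The argument for $c_-$ is symmetric.

\subsection{Proof of Proposition~\ref{prop:agree}}

Assume~(\ref{eq:agree}) and put $y_n=x_n-\bar x_n1_R$. A public agent sending $z$ contributes to $\langle y_n,\xi_n\rangle$ a nonnegative multiple of
\[
\sum_vy_n(v)\sign(z-x_n(v))=\sum_vy_n(v)\big[\sign(z-x_n(v))-\sign(z-\bar x_n)\big]\le0 .
\]
The other irregular agents contribute a vector $\lambda e$ to $\xi_n$, with $|e(v)|\le\beta'(v)$. Let $u=x_0-\bar x_01_R+\lambda(e-\bar e1_R)$. We have
\[
e(A)-|A|\bar e=\Big(1-\frac{|A|}N\Big)e(A)-\frac{|A|}N\,e(R\setminus A),
\]
so~(\ref{eq:agree}) gives $u(A)\le\lambda\per(A)$ for all $A$. By Lemma~\ref{lem:coarea},
\[
\langle y_n,\xi_n\rangle\le-\|y_n\|^2+\langle u,y_n\rangle-\lambda\|y_n\|_\tv\le-\|y_n\|^2 .
\]
Centering does not increase the norm, so $\|y_{n+1}\|^2\le(1-2\gamma_n)\|y_n\|^2+\gamma_n^2\|\xi_n\|^2$. The sequence $\xi_n$ is bounded by Theorem~\ref{the:tv}, and Lemma~\ref{lem:rec} gives $y_n\to0$.

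Conversely, suppose that for some $A$ the left side of~(\ref{eq:agree}) exceeds the right side by $\delta>0$. Let $y=1_A-\frac{|A|}N1_R$. Let the public agents send a number above all current estimates. Let the others send such a number to the agents of $A$, and a number below all current estimates to those of $R\setminus A$. The public contribution to $\xi_n$ is a constant vector, hence orthogonal to $y$. The edges inside $R$ contribute at least $-\lambda\per(A)$ to $\langle y,\xi_n\rangle$. Thus $\langle y,\xi_n\rangle\ge\delta-\langle y,x_n\rangle$. Lemma~\ref{lem:rec}, applied to $-\langle y,x_n\rangle$, gives $\liminf\langle y,x_n\rangle\ge\delta$. Since $\bar y=0$, this excludes $\sigma(x_n)\to0$.

\subsection{Proof of Corollary~\ref{cor:quant}}

Let $H(c)$ be the fraction of regular agents with $x_0(v)\le c$, and let $Q(t)=\inf\{c:H(c)>t\}$ for $0\le t<1$. Under the uniform law on $[0,1)$, the nondecreasing function $Q$ has mean $\bar x_0$ and variance $\sigma(x_0)^2$. For $u\in[0,1]^R$,
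\[
\big|u(A)-|A|\bar u\big|=\frac1N\Big|\sum_{v\in A,\ w\in R\setminus A}(u(v)-u(w))\Big|\le\frac{|A|(N-|A|)}N\le\lambda\per(A).
\]
Since $f_v'(c)=1_{\{x_0(v)\le c\}}-\tau$, this yields $\big|F_A'(c)-|A|(H(c)-\tau)\big|\le\lambda\per(A)$. Also $\lambda\beta(A)\le\varepsilon|A|$. Hence $c_+\le c$ if $H(c)>\tau+\varepsilon$, and $c_-\ge c$ if $H(c)<\tau-\varepsilon$.

Put $\delta=(1-2\varepsilon)/(K+1)$. For $\tau=\tau_j$ we obtain $c_+\le Q(t)$ for all $t\ge2\varepsilon+j\delta$, and $c_-\ge Q(t)$ for all $t<j\delta$. In particular, $c_-$ and $c_+$ are finite. Integrate these bounds over $[2\varepsilon+j\delta,2\varepsilon+(j+1)\delta)$ and $[(j-1)\delta,j\delta)$ respectively, and average over $j$. With $\theta=K\delta$, Theorem~\ref{the:tv} shows that the averaged estimate approaches the interval
\[
\Big[\frac1\theta\int_0^\theta Q,\ \frac1\theta\int_{1-\theta}^1Q\Big].
\]
By Lemma~\ref{lem:cond}, it has level $(1-\theta)/\theta=(2b+k/K)/(k-2b)$.

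\section{Proofs of Section~\ref{sec:algo}}
\label{app:algo}

\subsection{Proof of Lemma~\ref{lem:trim}}

Let $M_I$ be defined as $M$, using only the indices in $I$. Let $d^*$ attain $M(-z)$. Then
\[
\TS(z)-\sum_{i\in I}a_iz_i=\Big[\sum_{i\notin I}(a_i-d_i^*)z_i-M(z)\Big]-\sum_{i\in I}d_i^*z_i .
\]
The weights $(a_i-d_i^*)_{i\notin I}$, extended by zero, are admissible in the definition of $M(z)$. So the bracket is nonpositive, and the whole expression is at most $M_I(-z)$. Since $\TS(-z)=-\TS(z)$, it is also at least $-M_I(z)$. As $d$ ranges over the convex set of admissible weights on $I$, the quantity $-\sum_{i\in I}d_iz_i$ takes every value in $[-M_I(z),M_I(-z)]$. This proves the lemma.

\subsection{Proof of Theorem~\ref{the:main}}

1) Fix an execution, and with it the matrices $P_n\in\cP$. For a density $h$ we have $\langle h,x_n\rangle=\langle h',x_0\rangle$, where $h'=P_0^T\cdots P_{n-1}^Th$. Applying Lemma~\ref{lem:key} $n$ times gives $\sigma(h')\le\sqrt\kappa+q^n\sigma(h)$. By~(\ref{eq:cs}),
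\[
\Big|\frac1N\langle h,x_n\rangle-\bar x_0\Big|\le\big(\sqrt\kappa+q^n\sigma(h)\big)\sigma(x_0).
\]
Take $h=1_R$, for which $\sigma(h)=0$, and then $h=N1_{\{v\}}$, for which $\sigma(h)=\sqrt{N-1}$.

2) We claim that, for all $P\in\cP$ and all $x\in\bR^R$,
\begin{equation}
\label{eq:contract}
\sigma(Px)\le r\,\sigma(x),\qquad r=\sqrt{1-\eta(\mu-2b)}.
\end{equation}
This is the rate found in~\cite{gaucher} for $(b,1)$-robust rules; we include a proof. Since $P1_R=1_R$, we may suppose $\bar x=0$. Write $Px=Ux+\eta e$, where $U=\mathrm{Id}-\eta L$ is positive semidefinite and $e(v)=\sum_{w\ne v}d(v,w)(x(v)-x(w))$. As in~(\ref{eq:rho}), $e(v)^2\le b\sum_{w\in R}a(v,w)(x(v)-x(w))^2$, so $\|e\|^2\le2b\langle x,Lx\rangle$. For $y$ of mean zero, the Cauchy--Schwarz inequality gives
\begin{align*}
\langle y,Px\rangle
&\le\sqrt{\langle y,Uy\rangle}\sqrt{\langle x,Ux\rangle}+\sqrt{2\eta b\|y\|^2}\sqrt{\eta\langle x,Lx\rangle}\\
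&\le\big(\langle y,Uy\rangle+2\eta b\|y\|^2\big)^{1/2}\big(\langle x,Ux\rangle+\eta\langle x,Lx\rangle\big)^{1/2}
\le r\,\|y\|\,\|x\| .
\end{align*}
Taking for $y$ the centered version of $Px$ proves~(\ref{eq:contract}).

If $\mu>2b$, then $r<1$ and $\sigma(x_n)\le r^n\sigma(x_0)\to0$. The $P_n$ are stochastic, so $\max_vx_n(v)$ is nonincreasing and $\min_vx_n(v)$ is nondecreasing. They therefore have a common limit $x_\infty$, and 1) bounds $|x_\infty-\bar x_0|$. For vector data, square each inequality and sum over the coordinates.

\subsection{Proof of Theorem~\ref{the:opt}}

As in \cite{suvaidya,sundaram}, we follow the value on which the agents would agree if the gradient terms were dropped from time $n$ on, the matrices being kept. Fix an execution and put $g_n(v)=\nabla f_v(x_n(v))$. For each coordinate $j$, Lemma~\ref{lem:trim} gives
\[
x_{n+1}^j=P_n^jx_n^j-\gamma_ng_n^j,\qquad P_n^j\in\cP .
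\]
The end of the previous proof applies to any starting vector. Hence, as $i\to\infty$, the product $P_i^j\cdots P_n^j$ converges to $\frac1N1_R(h_n^j)^T$ for some density $h_n^j$. We have $h_n^j=(P_n^j)^Th_{n+1}^j$. Moreover $h_n^j=\lim_i(P_i^j\cdots P_n^j)^T1_R$, so $\sigma(h_n^j)\le\sqrt\kappa$ by Lemma~\ref{lem:key}. Here $\kappa=b/(\mu-b)<1$.

For $x\in(\bR^m)^R$, let $H_n(x)\in\bR^m$ have coordinates $\frac1N\langle h_n^j,x^j\rangle$. By~(\ref{eq:cs}),
\begin{equation}
\label{eq:H}
|H_n(x)-\bar x|\le\sqrt\kappa\,\sigma(x).
\end{equation}
Put $z_n=H_n(x_n)$ and $s_n=\sigma(x_n)$. Then $z_{n+1}=z_n-\gamma_nH_{n+1}(g_n)$. By~(\ref{eq:H}), $\frac1N\sum_v|x_n(v)-z_n|^2\le(1+\kappa)s_n^2\le4s_n^2$. So $g_n$ is within $2\ell s_n$ of $(\nabla f_v(z_n))_{v\in R}$ in quadratic mean, whence
\begin{equation}
\label{eq:g}
\sigma(g_n)\le\zeta+2\ell s_n,\qquad|\bar g_n-\nabla\bar f(z_n)|\le2\ell s_n .
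\end{equation}
By~(\ref{eq:contract}), $s_{n+1}\le rs_n+\gamma_n(\zeta+2\ell s_n)$. Since $r<1$ and $\gamma_n\to0$, we get $s_n\to0$. In particular $x_n(v)-z_n\to0$ for all $v\in R$.

From~(\ref{eq:H}) and~(\ref{eq:g}), $|H_{n+1}(g_n)-\nabla\bar f(z_n)|\le\sqrt\kappa\,\zeta+4\ell s_n$. Once $\gamma_n\le1/\ell$, the map $z\mapsto z-\gamma_n\nabla\bar f(z)$ is $(1-\alpha\gamma_n)$-Lipschitz, and it fixes $x^\star$. Therefore
\[
|z_{n+1}-x^\star|\le(1-\alpha\gamma_n)|z_n-x^\star|+\gamma_n\big(\sqrt\kappa\,\zeta+4\ell s_n\big).
\]
Lemma~\ref{lem:rec} gives $\limsup_n|z_n-x^\star|\le\sqrt\kappa\,\zeta/\alpha$.

\section{Proofs of Section~\ref{sec:limits}}
\label{app:limits}

\subsection{Proof of Lemma~\ref{lem:glue}}

We build an auxiliary system. Take one copy of $R$ and one copy of each $R_i$, and call them sheets. For each $i$ and each $v\in T_i$, identify the copy of $v$ in the sheet $R$ with its copy in the sheet $R_i$. Since the $T_i$ are disjoint, every node lies in one or two sheets. Each node runs the program of the agent that it copies, with the datum given by $y$ or $y_i$.

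Let $w$ be a neighbor of $v$ in $G$. On its link from $w$, a copy of $v$ receives what a copy of $w$ in a common sheet addresses to $v$. If there is no such copy of $w$, it receives a fixed default message. This rule is unambiguous. Indeed, if $v\in T_i$ and $w$ belongs to both $R$ and $R_i$, then $w\in T_i$ because $T_i$ is a connected component, so the two copies of $w$ have been identified.

Run this system. Within one sheet, the nodes follow the algorithm and receive each other's messages correctly. What they receive on their remaining links defines an attack. Each sheet is thus an execution on $G$ with the required regular set and data. The nodes of $T_i$ belong to both sheets $R$ and $R_i$, which proves the lemma.

\subsection{Proof of Theorem~\ref{the:limits}}

1) Consider an algorithm of finite level $\kappa$. Let $T\ne R$ be a component of $G(R\cap R')$ and put $\theta=|T|/N$. Apply Lemma~\ref{lem:glue} with the data $1_{R\setminus T}$ on $R$ and $0$ on $R'$. The data on $R'$ have zero variance, so the estimates of the agents of $T$ tend to $0$. The data on $R$ have average $1-\theta$ and variance $\theta(1-\theta)$. Hence $(1-\theta)^2\le\kappa\,\theta(1-\theta)$, that is, $\kappa\ge|R\setminus T|/|T|$.

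2) Fix $v\in R$. A path of regular agents delivers the true value, so $R$ is plausible for $v$ and $y_R=x_0$. Let $R'$ and $R''$ be plausible for $v$, and let $T$ be the component of $v$ in $G(R'\cap R'')$. Each $u\in T$ is joined to $v$ by a path that lies in both sets. Hence
\begin{equation}
\label{eq:same}
y_{R'}=y_{R''}\quad\text{on }T .
\end{equation}
As $T$ is a core of both sets, the common average over $T$ belongs to $J(R')\cap J(R'')$. Finitely many compact intervals that meet pairwise have a common point, so the estimate is well defined. It belongs to $J(R)$, and Lemma~\ref{lem:cond} gives the level $\kappa^\star$.

3) Suppose that some $R$ has two disjoint cores $T_1$ and $T_2$, arising from $R_1$ and $R_2$. Apply Lemma~\ref{lem:glue} with the data $0$ on $R_1$, $1$ on $R_2$ and $1_{T_2}$ on $R$. For an algorithm of finite level, the estimates tend to $0$ on $T_1$ and to $1$ on $T_2$. So there is no agreement in the execution with regular set $R$.

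Suppose now that any two cores of a member of $\cF$ intersect. Run Algorithm~3, and then repeat the following phase, which is a midpoint rule in the spirit of~\cite{dlpsw}. The agents flood their current estimates $x\in\bR^R$. Each $v$ computes
\[
\mathrm{lo}(v)=\max_{R'}\min_{u\in R'}y_{R'}(u),\qquad
\mathrm{hi}(v)=\min_{R'}\max_{u\in R'}y_{R'}(u),
\]
where $R'$ ranges over the sets plausible for $v$ in this phase, and moves to the midpoint of these two numbers.

Since $R$ is plausible, $\mathrm{lo}(v)\ge\min x$ and $\mathrm{hi}(v)\le\max x$. Let $v,v'\in R$, possibly equal. Apply~(\ref{eq:same}) to $R$ and a set attaining $\mathrm{hi}(v)$. This gives a core $T$ of $R$ with $\mathrm{hi}(v)\ge\max_Tx$. In the same way, $\mathrm{lo}(v')\le\min_{T'}x$ for some core $T'$ of $R$. As $T$ and $T'$ intersect, $\mathrm{lo}(v')\le\mathrm{hi}(v)$. So there is a number $t$ such that
\[
\min x\le\mathrm{lo}(v)\le t\le\mathrm{hi}(v)\le\max x\qquad\text{for all }v\in R .
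\]
All new estimates lie between $(\min x+t)/2$ and $(t+\max x)/2$. The intervals spanned by the estimates are therefore nested, and their length is at least halved in each phase. The agents converge to a common point of the interval $J(R)$ of part 2), which gives agreement with level $\kappa^\star$.

\end{document}
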